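# ON THE LOGARITHMIC SINGULARITY OF PHOTON GREEN FUNCTIONS IN CURVED SPACE-TIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Lorenz gauge with gauge parameter $\alpha$, the photon Green function of a curved space-time contains a logarithm of the world function, whose coefficient is known through recursion relations. We evaluate the component of this coefficient along an arbitrary light ray in closed form, for all $\alpha$ and to all orders in the curvature. We then find all four-dimensional geometries and all gauge parameters for which the logarithm is absent or, equivalently, the retarded Green function has no tail. Besides flat space-time there are exactly two cases: constant curvature with $\alpha=3$, and the Minkowski metric multiplied by the square of an affine function with $\alpha=-5$. The latter includes the radiation-dominated Friedmann universe, where we obtain an exact rational Feynman Green function.

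## 1. Introduction

Green functions of wave equations have long been studied through their singularities on the light cone [1–4]. In Minkowski space-time the photon propagator has only poles there, whatever the gauge parameter. In curved space-time it generally acquires a logarithm, and the retarded Green function acquires a tail inside the cone.

We work in four dimensions with signature $(-+++)$. Adding $-(\nabla^\mu A_\mu)^2/2\alpha$ to the Maxwell Lagrangian gives the gauge-field and ghost operators

$$
P(\alpha)=d^\dagger d+\alpha^{-1}dd^\dagger,\qquad P_0=d^\dagger d=-\Box, \tag{1.1}
$$

acting on 1-forms and on functions respectively, where $d^\dagger A=-\nabla^\mu A_\mu$. The first operator is non-minimal unless $\alpha=1$, when it equals $-\Box+\mathrm{Ric}$.

Bimonte et al [5], starting from Endo's heat-kernel formula [6], expanded the Feynman Green function of $P(\alpha)$ at small values of the world function $\sigma$. They exhibited a $\log\sigma$ term at $\alpha=1$ and attributed it to the Riemann curvature. Fröb and Taslimi Tehrani [7] later gave the complete Hadamard expansion for all $\alpha$, with recursion relations for the coefficients. These expansions leave open whether the logarithm is really present for a given metric and gauge parameter. At $\alpha=1$ it is present whenever the metric is curved [4,8]. On the other hand, it is absent in anti-de Sitter space in the Fried–Yennie gauge $\alpha=3$ [9–11].

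The main result of this paper settles the question.

*Let $(M,g)$ be a connected smooth four-dimensional Lorentzian manifold and let $\alpha$ be real. The following properties, each required in some neighbourhood of every point, are equivalent:*

*(a) the coefficient of $\log\sigma$ in the Feynman Green function vanishes on the light cone;*

*(b) the logarithm is absent at every order of the expansion in $\sigma$;*

*(c) the retarded Green function is supported on the light cone (Huygens' principle).*

*They hold if and only if one of the following is true:*

*(i) $g$ is flat;*

*(ii) $\alpha=3$ and $g$ has constant curvature;*

*(iii) $\alpha=-5$ and locally $g=\Omega^2\eta$, where $\eta$ is the Minkowski metric and $\Omega=n_\mu x^\mu+c$ is affine in its Cartesian coordinates.*

No field equation, symmetry or analyticity is assumed for $g$. For timelike $n$, case (iii) is the spatially flat radiation-dominated Friedmann universe. For spacelike $n$ it is a static metric, and for null $n$ a plane wave.

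Section 2 recalls the expansion, and section 3 derives the closed form along light rays. Section 4 determines when this expression vanishes, and section 5 completes the classification. Related work and open problems are discussed in section 6. Two calculations are placed in the appendices.

## 2. Logarithmic term of the photon Green function

We work in a geodesically convex, globally hyperbolic neighbourhood. Let $\mathcal G_1$ and $\mathcal G_0$ be the retarded inverses of $P(1)$ and $P_0$. Since $d^\dagger\mathcal G_1=\mathcal G_0d^\dagger$, the retarded inverse of $P(\alpha)$ is [7]

$$
\mathcal G(\alpha)=\mathcal G_1+(\alpha-1)\,d\,\mathcal G_0^2\,d^\dagger,\qquad d^\dagger\mathcal G(\alpha)=\alpha\,\mathcal G_0d^\dagger . \tag{2.1}
$$

It is unique, because $P(\alpha)A=0$ implies $P_0d^\dagger A=0$. A retarded solution therefore has $d^\dagger A=0$, then $P(1)A=0$, and so vanishes. Equation (2.1) also defines the Landau gauge $\alpha=0$.

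The Hadamard construction for normally hyperbolic systems [3,4,12] gives the kernels

$$
8\pi\,\mathcal G_1=2\sqrt\Delta\,g_{\mu\nu'}\,\delta_+(\sigma)+V^{(1)}_{\mu\nu'}\,\theta_+(-\sigma),\qquad 8\pi\,\mathcal G_0^2=\widetilde V\,\theta_+(-\sigma). \tag{2.2}
$$

Here $\Delta$ is the van Vleck determinant, $g_{\mu\nu'}$ is the parallel propagator, and the suffix $+$ selects the future cone. The construction applies to $\mathcal G_0^2$ because it is the off-diagonal entry of the retarded inverse of $\begin{pmatrix}P_0&0\\-1&P_0\end{pmatrix}$. The functions $V^{(1)}$ and $\widetilde V$ are smooth up to the cone, where they have the expansions

$$
V^{(1)}_{\mu\nu'}\sim\sqrt\Delta\sum_{j\ge0}b_{j+1\,\mu\nu'}\frac{(-\sigma/2)^j}{j!},\qquad \widetilde V\sim\sqrt\Delta\sum_{j\ge0}a_j\frac{(-\sigma/2)^j}{j!}. \tag{2.3}
$$

The Schwinger–DeWitt coefficients obey $b_{0\,\mu\nu'}=g_{\mu\nu'}$ and

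$$
\sigma^{;\lambda}b_{j\,\mu\nu';\lambda}+j\,b_{j\,\mu\nu'}=\Delta^{-1/2}\Box\big(\sqrt\Delta\,b_{j-1\,\mu\nu'}\big)-R_\mu{}^\lambda b_{j-1\,\lambda\nu'} . \tag{2.4}
$$

The scalar coefficients $a_j$ obey the same relation without the Ricci term, with $a_0=1$.

The singular part of the Feynman function involves the same series [7]. With $\sigma$ understood as $\sigma+i0$,

$$
G^{(\alpha)}_{\mu\nu'}\sim\frac{i}{16\pi^2}\left[\frac{2\sqrt\Delta\,g_{\mu\nu'}}{\sigma}-V^{(1)}_{\mu\nu'}\log\sigma-(\alpha-1)\nabla_\mu\nabla_{\nu'}\big(\widetilde V\log\sigma\big)\right]. \tag{2.5}
$$

Up to constant factors, the coefficient of the logarithm and the retarded tail are thus the same bi-vector,

$$
V^{(\alpha)}_{\mu\nu'}=V^{(1)}_{\mu\nu'}+(\alpha-1)\nabla_\mu\nabla_{\nu'}\widetilde V . \tag{2.6}
$$

Property (a) says that $V^{(\alpha)}$ vanishes on the cone, (b) that it vanishes there to infinite order, and (c) that it vanishes inside. Hence (c) implies (b), and (b) implies (a). It remains to show that (a) implies one of (i)–(iii), and that each of these implies (c).

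The standard coincidence limits are $[b_{1\,\mu\nu'}]=\frac16Rg_{\mu\nu}-R_{\mu\nu}$, $[a_1]=\frac16R$, $[\sqrt\Delta_{;\mu\nu'}]=-\frac16R_{\mu\nu}$ and $[\sigma_{;\mu\nu'}]=-g_{\mu\nu}$. They give

$$
\big[V^{(\alpha)}_{\mu\nu'}\big]=-\frac{\alpha+5}{6}\Big(R_{\mu\nu}-\frac14Rg_{\mu\nu}\Big)+\frac{\alpha-3}{24}Rg_{\mu\nu}. \tag{2.7}
$$

This singles out $\alpha=3$ and $\alpha=-5$, but contains no information on the Weyl tensor.

## 3. Closed form along light rays

Let $x$ and $x'$ lie on a null geodesic with tangent $\ell$, at affine parameters $u$ and $v$. Put $\tau=u-v$ and denote $\partial_u$ by a dot. With parallel orthonormal vectors $e_1,e_2$ orthogonal to $\ell$, the tidal matrix is

$$
K_{ij}=R_{\mu\lambda\nu\rho}e_i^\mu\ell^\lambda e_j^\nu\ell^\rho,\qquad K=k\mathbf 1+Q,\qquad \operatorname{tr}Q=0,\qquad Q^2=\rho^2\mathbf 1 . \tag{3.1}
$$

Thus $2k=R_{\mu\nu}\ell^\mu\ell^\nu$, while $Q$ is the contribution of the Weyl tensor.

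Let $A(u,v)$ and $B(u,v)$ be the $2\times2$ solutions of the Jacobi equation $\ddot Y+KY=0$ with $A=\dot B=\mathbf 1$ and $\dot A=B=0$ at $u=v$. We define

$$
D=\det B,\quad N=B^{-1},\quad S=\dot BN,\quad \theta=\operatorname{tr}S,\quad \tilde\theta=\operatorname{tr}(NA),\quad |N|^2=\operatorname{tr}(NN^T). \tag{3.2}
$$

The matrix $S$ is symmetric. From $\partial_vB=-A$ and the conservation of Wronskians one has

$$
\theta=\partial_u\log D,\quad \tilde\theta=-\partial_v\log D,\quad \dot S=-K-S^2,\quad \dot N=-NS,\quad \partial_u\tilde\theta=-|N|^2 . \tag{3.3}
$$

Along the geodesic, $\Delta=\tau^2/D$ [13].

Consider first $V^{(1)}$. The field $W_\mu=g_{\mu\nu'}\ell^{\nu'}$ is null everywhere and equals $\ell_\mu$ on the geodesic. Therefore

$$
W^\mu\Box(\sqrt\Delta\,W_\mu)=-\sqrt\Delta\;\nabla_\lambda W_\mu\nabla^\lambda W^\mu .
$$

On the geodesic $\nabla_\ell W=0$, and every derivative of $W$ is orthogonal to $\ell$. Only the components $e_i\cdot\nabla_{e_j}W$ then contribute to the right-hand side.

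To find them, vary the geodesic through geodesics issuing from $x'$, with Jacobi field $J$. Since $W$ is parallel along each of these,

$$
\nabla_\ell\nabla_JW=R(\ell,J)\ell=\nabla_\ell^2J .
$$

Hence $\nabla_JW=\dot J(u)-\dot J(v)$ in a parallel frame, and the required components form the matrix $(\dot B-\mathbf 1)N=S-N$. Contracting (2.4) for $j=1$ with $\ell^\mu\ell^{\nu'}$ and using (3.3), we get

$$
\partial_u\big(\tau\,\ell^\mu\ell^{\nu'}b_{1\,\mu\nu'}\big)=-\operatorname{tr}K-|S-N|^2=\partial_u\big(\theta+\tilde\theta-2\operatorname{tr}N\big). \tag{3.4}
$$

The expressions in the two brackets vanish as $u\to v$, so they are equal.

Next, $\widetilde V=\sqrt\Delta$ as long as both points remain on the geodesic. With $L=\log\sqrt\Delta$, equations (3.3) give

$$
\Delta^{-1/2}\ell^\mu\ell^{\nu'}\nabla_\mu\nabla_{\nu'}\widetilde V=L_{uv}+L_uL_v=\frac{\theta+\tilde\theta}{2\tau}-\frac12|N|^2-\frac14\theta\tilde\theta . \tag{3.5}
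$$

Set $p=(\alpha+1)/2$ and $q=(\alpha-1)/2$. Combining (3.4) and (3.5), we obtain in every space-time the exact formula

$$
\boxed{\;\ell^\mu\ell^{\nu'}V^{(\alpha)}_{\mu\nu'}=\frac{\sqrt\Delta}{\tau}\,F,\qquad F=p(\theta+\tilde\theta)-2\operatorname{tr}N-q\tau\Big(|N|^2+\frac12\theta\tilde\theta\Big).\;} \tag{3.6}
$$

Its expansion about the midpoint $(u+v)/2$ reads (see appendix A)

$$
\frac F\tau=-\frac{\alpha+5}{3}k-\tau^2\left[\frac{\alpha+9}{120}\ddot k+\frac{2\alpha+3}{30}(k^2+\rho^2)+\frac{\alpha-1}{9}k^2\right]+O(\tau^4). \tag{3.7}
$$

## 4. Light rays without a logarithm

In this section $K(u)$ is any smooth real symmetric $2\times2$ matrix on an interval free of conjugate points. We prove that $F\equiv0$ implies

$$
K=0\quad\text{if }\alpha\ne-5,\qquad\qquad \rho=0\ \text{ and }\ \dot k^2=18k^3\quad\text{if }\alpha=-5. \tag{4.1}
$$

If $\alpha\neq-5$, the first term of (3.7) gives $k\equiv0$. The second then gives $\rho\equiv0$, unless $\alpha=-3/2$. Two cases remain:

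$$
\begin{aligned}
&\text{(I)}&&\alpha=-3/2,&&k=0,&&2p/q=2/5,\\
&\text{(II)}&&\alpha=-5,&&\ddot k=27k^2+7\rho^2,&&2p/q=4/3.
\end{aligned} \tag{4.2}
$$

In these cases we shall show that $K$ is an algebraic function, continue it as far as possible, and examine it at the ends. By continuity it suffices to prove (4.1) on some subinterval of any given interval, so we may shrink the interval freely.

We shall use the following standard fact. If an invertible matrix solution $Y$ has columns with vanishing Wronskian, then $\dot YY^{-1}$ is symmetric and

$$
B(u,v)=Y(u)\big(Z(u)-Z(v)\big)Y(v)^T,\qquad \dot Z=(Y^TY)^{-1}. \tag{4.3}
$$

*Step 1. A scaling limit.* The transfer matrix

$$
T(u,v)=\begin{pmatrix}A&B\\ \dot A&\dot B\end{pmatrix}\in Sp(4,\mathbf R)
$$

equals $T(u)T(v)^{-1}$, where $T(u)=T(u,v_0)$ for a fixed $v_0$. By (3.2) and (3.6), $D^2F$ is a polynomial $\Pi(\tau,T)$, and the hypothesis is

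$$
\Pi\big(u-v,\,T(u)T(v)^{-1}\big)=0 . \tag{4.4}
$$

Let $C$ be a diagonalizable symmetric matrix. Suppose that for each real $s$ the polynomial $\Pi$ vanishes on a family of real or complex arguments which behave, as $\varepsilon\to0$, like

$$
\tau=\varepsilon s,\qquad B=\varepsilon\big(s\mathbf 1+C+o(1)\big),\qquad A\to\mathbf 1,\qquad\dot B\to\mathbf 1 . \tag{4.5}
$$

Then $C=0$. Indeed, with $H=(s\mathbf 1+C)^{-1}$, the limit of $\varepsilon F/q$ is

$$
2\operatorname{tr}H-s\Big[\operatorname{tr}H^2+\frac12(\operatorname{tr}H)^2\Big].
$$

This rational function of $s$ must vanish identically. An eigenvalue $c\ne0$ of multiplicity $m$ would give it a double pole at $s=-c$, with coefficient $c(m+m^2/2)\neq0$.

*Step 2. The solutions are algebraic.* Take the interval so short that $A(u)=A(u,v_0)$ is invertible. Let $X$ be the real Zariski closure of the curve $\Gamma(u)=(u,T(u))$. For the elementary facts on real algebraic sets used here, see [14].

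By the descending chain condition we may shrink the interval until $X$ no longer decreases. Then $X$ is irreducible: if the curve lay in the union of two proper closed subsets, one of them would contain a sub-arc. Taking the closure in each variable in turn shows that (4.4) holds for all pairs of points of $X$.

The points $\Gamma(v)$ which are non-singular in $X$ are Zariski dense in $X$. Near such a point $X$ is a manifold on which $du\ne0$. A tangent vector annihilated by $du$ is therefore the velocity of a curve

$$
\big(v,\ (\mathbf 1+\varepsilon\xi+O(\varepsilon^2))\,T(v)\big)\in X,\qquad \xi\in sp(4,\mathbf R).
$$

Pairing this curve with $\Gamma(v-\varepsilon s)$ produces a family (4.5), in which $C$ is the upper right block of $\xi$. That block is real symmetric, and by step 1 it vanishes.

The variation $\xi T$ thus multiplies the blocks $A$ and $B$ on the left by the same matrix, and leaves the rational function $Z=A^{-1}B$ unchanged. Consequently $du\wedge dZ_{ij}=0$ on a Zariski dense set of non-singular points of $X$. By the Jacobian criterion, each $Z_{ij}$ is algebraically dependent on $u$. After a further shrinking, $Z(u)$ is an analytic algebraic function.

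Now (4.3) holds with $Y=A$, and $A=O\dot Z^{-1/2}$ with $O$ a rotation through some angle $\chi(u)$. Hence $D$ is algebraic in $u$ and $v$, and by (3.3) so are $\theta$, $\tilde\theta$ and $|N|^2$. The equation $F=0$ then shows that $\operatorname{tr}B=D\operatorname{tr}N$ is algebraic.

For fixed $v$, the trace of (4.3) is therefore a relation $c_1\cos\chi+c_2\sin\chi=c_3$ with coefficients algebraic in $u$. It is non-trivial because $\operatorname{tr}B\ne0$ for small $\tau\neq0$. Thus $O$ is algebraic, and so are $A$, $B=AZ$ and $K=-\ddot AA^{-1}$.

Continue $K$ analytically to a maximal real interval $I$. The Jacobi fields continue with it, and (4.2) and (4.4) remain valid on $I$. At each end of $I$, both $K$ and the Jacobi fields have convergent Puiseux expansions, with real coefficients and *rational* exponents.

*Step 3. Behaviour at a finite end.* Suppose that $I$ has a finite end. After a translation and possibly a reflection, this is the left end $u=0$.

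In case (II) the inequality $\ddot k\ge27k^2$ forces $k=O(u^{-2})$ and $\lim u^2k\ge0$. In case (I) these properties are trivial. Since $\theta=O(u^{-1})$ is the logarithmic derivative of a Puiseux series,

$$
\operatorname{tr}S^2=-2k-\dot\theta=O(u^{-2}).
$$

As $S$ is real symmetric, $S=O(u^{-1})$, and hence $K=O(u^{-2})$. Thus $K_0=\lim u^2K$ exists and $\operatorname{tr}K_0\ge0$. We choose the basis $e_i$ so that $K_0$ is diagonal.

A Jacobi field with leading term $u^\lambda y_0$ satisfies $K_0y_0=\lambda(1-\lambda)y_0$. The four-dimensional solution space has a basis in which fields with equal exponents have independent leading vectors. Each eigenvalue of $K_0$ allows at most two exponents, so a dimension count shows that both must occur and be distinct. Therefore

$$
K_0=\operatorname{diag}\big(\tfrac14-\nu_1^2,\ \tfrac14-\nu_2^2\big),\qquad \nu_i>0,\qquad y_i^\pm=u^{1/2\pm\nu_i}\big(e_i+o(1)\big), \tag{4.6}
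$$

where the $y_i^\pm$ form a basis of solutions. Put $Y_\pm=(y_1^\pm,y_2^\pm)$. The Wronskian of $y_1^+$ and $y_2^+$ is constant and tends to zero, so it vanishes.

Write $B=Y_-(u)c_-(v)+Y_+(u)c_+(v)$. Evaluating the Wronskian of $Y_+$ and $B$ at $u=v$ shows that $c_-(v)$ is a constant invertible matrix times $Y_+(v)^T$. The minor $\det Y_-$ dominates all the others, so for some $\delta>0$

$$
D=\text{const}\cdot u^\mu\big(\det Y_+(v)+O(u^\delta)\big),\qquad \mu=1-\nu_1-\nu_2 . \tag{4.7}
$$

This expansion may be differentiated, since $D$ is a finite sum of products of Puiseux series in $u$ with analytic functions of $v$.

Where $\det Y_+(v)\ne0$, equations (3.3) now give

$$
u\theta\to\mu,\qquad \tilde\theta\to-\partial_v\log|\det Y_+|,\qquad u|N|^2\to0 .
$$

Also $u\operatorname{tr}N\to0$, because $(\operatorname{tr}N)^2\le2|N|^2$. The limit of $uF=0$ is therefore

$$
\mu\Big(p-\frac q2\,v\,\partial_v\log|\det Y_+(v)|\Big)=0 . \tag{4.8}
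$$

*Step 4. The value $\mu=0$ is impossible.* If $\nu_1+\nu_2=1$, the inequality $\operatorname{tr}K_0=\frac12-\nu_1^2-\nu_2^2\ge0$ gives $\nu_1=\nu_2=\frac12$. Adding a multiple of $y_1^+$ to $y_2^-$, we obtain a matrix solution $Y$ whose columns have vanishing Wronskian, with $Y\to\mathbf 1$ and $\dot Y=o(u^{-1})$. We use it in (4.3), with $Z=u\mathbf 1+o(u)$.

Suppose that the Puiseux series of $Z$ contains non-integer powers, the first being $Z_\lambda u^\lambda$ with $\lambda>1$. Being an identity between convergent Puiseux series, (4.4) persists when $u$ is continued once around the origin. Take $v=t>0$ and $u=e^{2\pi i}(t+st^\lambda)$, and let $t\to0$.

By (4.3) and its derivatives in $u$ and $v$, this is a family (4.5) with

$$
\varepsilon=t^\lambda,\qquad C=(e^{2\pi i\lambda}-1)Z_\lambda .
$$

Here $C$ is non-zero, and it is diagonalizable because $Z_\lambda$ is real symmetric. This contradicts step 1.

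Hence $Z$ is analytic at $0$. Write $Y=O\Lambda$ with $\Lambda=\dot Z^{-1/2}$ and $O$ a rotation. The symmetry of $Y^T\dot Y$ gives

$$
2\Lambda(O^T\dot O)\Lambda=\dot\Lambda\Lambda-\Lambda\dot\Lambda .
$$

Thus $O$, $Y$ and $K$ are analytic at $0$, contrary to the maximality of $I$.

*Step 5. Finite ends determine $K$.* From (4.8) and (4.6) we now have

$$
\det Y_+(u)=u^{2p/q},\qquad 1+\nu_1+\nu_2=2p/q . \tag{4.9}
$$

In case (I) this is impossible, since $2p/q=2/5$. So in that case $I$ has no finite end.

In case (II) write $\nu_{1,2}=\frac16\pm\beta$, where $|\beta|<\frac16$. Then $u^2k\to\frac29-\beta^2$ and $u^4\rho^2\to\beta^2/9$. The leading order of $\ddot k=27k^2+7\rho^2$ gives $\beta^2(47-243\beta^2)=0$. Since $47/243>1/36$, we conclude that $\beta=0$.

It follows from (4.9) that $\dot Y_+Y_+^{-1}=\frac{2}{3u}\mathbf 1+\Sigma$, where $\Sigma$ is symmetric, trace-free and $o(u^{-1})$. With $\Sigma^2=w\mathbf 1$, the Riccati equation yields

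$$
k=\frac{2}{9u^2}-w,\qquad Q=-\dot\Sigma-\frac{4}{3u}\Sigma .
$$

The differential equation in (II) becomes

$$
\ddot w-\frac{12w}{u^2}+27w^2+7\rho^2=0 . \tag{4.10}
$$

If $\Sigma\not\equiv0$, its leading exponent $\lambda$ is rational and exceeds $-1$. The terms of order $u^{2\lambda-2}$ in (4.10) then require

$$
2\lambda(2\lambda-1)-12+7\Big(\lambda+\frac43\Big)^2=0,\qquad\text{i.e.}\qquad 99\lambda^2+150\lambda+4=0 .
$$

The discriminant $20916$ lies strictly between $144^2$ and $145^2$, so there is no rational root. Therefore $\Sigma\equiv0$ and $K=\frac{2}{9u^2}\mathbf 1$, which satisfies (4.1).

*Step 6. The case $I=\mathbf R$.* In case (II), the Puiseux expansions and $\ddot k\ge27k^2$ force $k\to0$ at both ends. Being convex, $k$ vanishes identically, and then so does $\rho$.

In case (I) we repeat step 3 at $u=+\infty$. The form (4.6) holds again, with the roles of $Y_+$ and $Y_-$ exchanged, so that

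$$
D=\text{const}\cdot u^{\mu}\big(\det Y_-(v)+O(u^{-\delta})\big),\qquad \mu=1+\nu_1+\nu_2>1 .
$$

Now $u\theta\to\mu$ and $u|N|^2\to0$. The limit of $F=0$ is

$$
(p-q\mu/2)\,\partial_v\log|\det Y_-(v)|=0 .
$$

Since $\mu\neq2/5$, $\det Y_-$ is constant. The trace of the Riccati equation for the real symmetric matrix $\dot Y_-Y_-^{-1}$ then gives $\operatorname{tr}(\dot Y_-Y_-^{-1})^2=-2k=0$. Hence $Y_-$ is constant and $K=0$. This completes the proof of (4.1).

## 5. Space-times without a logarithm

Assume property (a). Then (4.1) holds along every null geodesic, and the coincidence limit (2.7) vanishes. The vanishing of $Q$ for all null directions means that the Weyl tensor is zero.

If $\alpha\ne-5$, equation (2.7) shows that the trace-free Ricci tensor vanishes and that $(\alpha-3)R=0$. This gives (i) or (ii).

If $\alpha=-5$, equation (2.7) gives $R=0$, and (4.1) gives, for every null vector $\ell$,

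$$
\big(\ell^\lambda\ell^\mu\ell^\nu\nabla_\lambda R_{\mu\nu}\big)^2=9\big(R_{\mu\nu}\ell^\mu\ell^\nu\big)^3 . \tag{5.1}
$$

Write $\ell$ as the product of a two-component spinor and its conjugate. Then (5.1) is a polynomial identity in their four components. By unique factorization, $R_{\mu\nu}\ell^\mu\ell^\nu=4(\Upsilon\cdot\ell)^2$ for some covector $\Upsilon$, which is real because (5.1) makes this quantity non-negative. Since $R=0$,

$$
R_{\mu\nu}=4\Upsilon_\mu\Upsilon_\nu-\Upsilon^2g_{\mu\nu},\qquad \ell^\lambda\ell^\mu\ell^\nu\nabla_\lambda R_{\mu\nu}=-24(\Upsilon\cdot\ell)^3 . \tag{5.2}
$$

The second equation fixes the sign of $\Upsilon$. The map $\Upsilon\mapsto4\Upsilon\otimes\Upsilon-\Upsilon^2g$ is an immersion away from zero, so $\Upsilon$ is smooth wherever $\mathrm{Ric}\ne0$.

By the Bianchi identity, $\nabla_\lambda R_{\mu\nu}$ is totally symmetric and trace-free. It is therefore determined by its contractions with null vectors:

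$$
\nabla_\lambda R_{\mu\nu}=-24\Upsilon_\lambda\Upsilon_\mu\Upsilon_\nu+4\Upsilon^2\big(g_{\lambda\mu}\Upsilon_\nu+g_{\lambda\nu}\Upsilon_\mu+g_{\mu\nu}\Upsilon_\lambda\big).
$$

Comparison with the derivative of the first equation in (5.2) gives a linear equation for $\nabla\Upsilon$. For $\Upsilon\neq0$ its unique solution is

$$
\nabla_\mu\Upsilon_\nu=-3\Upsilon_\mu\Upsilon_\nu+\Upsilon^2g_{\mu\nu}. \tag{5.3}
$$

Along any curve, (5.3) is an ordinary differential equation whose non-zero solutions cannot reach zero. As $M$ is connected, either $\mathrm{Ric}\equiv0$ and $g$ is flat, or $\Upsilon$ vanishes nowhere.

In the second case $\Upsilon$ is closed, so locally $\Upsilon=d\log\Omega$. Let $\bar g=\Omega^{-2}g$. The conformal transformation laws, together with (5.2) and (5.3), give

$$
\bar R_{\mu\nu}-\tfrac16\bar R\,\bar g_{\mu\nu}=R_{\mu\nu}+2\nabla_\mu\Upsilon_\nu+2\Upsilon_\mu\Upsilon_\nu-\Upsilon^2g_{\mu\nu}=0,
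$$

$$
\bar\nabla_\mu\bar\nabla_\nu\Omega=\Omega\big(\nabla_\mu\Upsilon_\nu+3\Upsilon_\mu\Upsilon_\nu-\Upsilon^2g_{\mu\nu}\big)=0 .
$$

The Weyl tensor vanishes as well, so $\bar g$ is flat and $\Omega$ is affine. This is case (iii).

It remains to prove (c) in the three cases. In case (i), $V^{(1)}=0$ and $\widetilde V=1$, so $V^{(\alpha)}=0$. Case (ii) is treated in appendix B. In case (iii) we exhibit the Green function.

Use the Minkowski coordinates, and put $z=x-x'$, $\Omega'=\Omega(x')$ and $r=\Omega'/\Omega$, so that $n\cdot z=\Omega-\Omega'$. Let $E(z)$ be the retarded or the Feynman Green function of the flat scalar operator:

$$
E=\frac{\delta_+(z^2)}{2\pi}\qquad\text{or}\qquad E=\frac{i}{4\pi^2(z^2+i0)} .
$$

We claim that the corresponding photon Green function is

$$
\boxed{\;G^{(-5)}_{\mu\nu'}=\eta_{\mu\nu}E-\frac12\partial_\mu\Big[\Big(1+\frac{2\Omega'}{\Omega}\Big)z_\nu E\Big]+\frac12\partial_{\nu'}\Big[\Big(1+\frac{2\Omega}{\Omega'}\Big)z_\mu E\Big].\;} \tag{5.4}
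$$

In the following verification, $\Box$, $d^\dagger$ and all contractions refer to $\eta$. The Green equation for $g=\Omega^2\eta$ is

$$
d^\dagger dG+\alpha^{-1}\Omega^2d\big(\Omega^{-2}\Phi G\big)=\eta_{\mu\nu}\delta^4(z),\qquad \Phi A=-\partial\cdot A-\frac{2}{\Omega}\,n\cdot A , \tag{5.5}
$$

and $\Phi\,df=-\Omega^{-1}\Box(\Omega f)$. Both choices of $E$ are Lorentz invariant, homogeneous of degree $-2$, and satisfy $-\Box E=\delta^4$. Hence $z_\mu E$ is closed, and

$$
\partial\cdot(zE)=2E,\qquad \Box(z_\nu E)=2\partial_\nu E,\qquad (n\cdot\partial)(z_\nu E)=n_\nu E+(\Omega-\Omega')\partial_\nu E .
$$

Applied to the three terms of (5.4), $\Phi$ gives respectively

$$
-\partial_\nu E-\frac{2n_\nu E}{\Omega},\qquad (2+r)\partial_\nu E+\frac{n_\nu E}{\Omega},\qquad -\partial_{\nu'}\Big[\Big(\frac5r-r-1\Big)E\Big].
$$

The first two add up to $-\partial_{\nu'}[(1+r)E]$. Thus

$$
\Omega^{-2}\Phi G=-5\,\partial_{\nu'}\frac{E}{\Omega\Omega'} . \tag{5.6}
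$$

At $\alpha=-5$, the second term in (5.5) is therefore $\partial_{\nu'}[(\Omega\,\partial_\mu E-n_\mu E)/\Omega']$.

Applied to the same three terms, $d^\dagger d$ gives

$$
\eta_{\mu\nu}\delta^4-\partial_{\nu'}\partial_\mu E,\qquad 0,\qquad \partial_{\nu'}\frac{n_\mu E-(\Omega-\Omega')\partial_\mu E}{\Omega'} .
$$

Adding these to the second term of (5.5), everything cancels except $\eta_{\mu\nu}\delta^4$. This proves the claim.

With the retarded $E$, formula (5.4) is supported on the future light cone, and by uniqueness it is the retarded Green function. This proves (c) and completes the classification. With the Feynman $E$, formula (5.4) is an exact rational Green function. Since $E/\Omega\Omega'$ is a Green function of $P_0$, equation (5.6) shows that it also satisfies the Ward identity in (2.1).

## 6. Concluding remarks

Formula (3.6) sums the tangential part of the logarithmic coefficient in the expansions of [5,7], for every metric and every gauge parameter. The classification shows exactly how far the link between logarithm and curvature proposed in [5] is valid. Curvature always produces a logarithm, except in cases (ii) and (iii). For $\alpha\notin\{-5,-3/2\}$ the presence of the logarithm is already decided by (2.7) and the $\tau^2$ term of (3.7). At $\alpha=-3/2$ both vanish in every vacuum space-time, yet the logarithm survives unless the metric is flat.

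Section 2 is a review of known material. The classification at $\alpha=1$ is also known [4,8], and Wünsch [15] solved the related problem for the minimal equation supplemented by the Lorenz condition. The absence of logarithms in case (ii) is visible in the anti-de Sitter propagators of [10,11].

For vacuum plane waves at $\alpha=1$, Harte [16] expressed the tail as an integral equivalent to the first equality in (3.4). The idea that light-cone singularities in a general space-time are governed by the Jacobi equation of the Penrose limit appears in [17,18]. Cosmological photon modes in covariant gauges were studied in [19,20]. The simple covariant gauge of [20] was chosen to simplify mode functions and leads to a propagator involving Appell functions. To our knowledge, the general formula (3.6), case (iii) with its Green function (5.4), and the completeness of the list (i)–(iii) are new.

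These results concern the potential, and hence the propagator used in perturbation theory. The field strength generated by a conserved current does not depend on $\alpha$, and its tail is a separate question. We have not treated a position-dependent gauge parameter, higher dimensions, or the reflected singularities that arise at a boundary. It would also be useful to know whether (5.4) simplifies loop calculations in the radiation era, as the Fried–Yennie gauge does in anti-de Sitter space [10].

## Appendix A

We derive (3.7). With $K$ and its derivatives evaluated at $v$, the Riccati equation in (3.3) gives

$$
S=\frac{\mathbf 1}{\tau}-\frac K3\tau-\frac{\dot K}{4}\tau^2-\Big(\frac{\ddot K}{10}+\frac{K^2}{45}\Big)\tau^3+O(\tau^4). \tag{A1}
$$

Integrate $L_u=1/\tau-\theta/2$ and re-expand about the midpoint $m=(u+v)/2$. Since $L$ is even in $\tau$ at fixed $m$,

$$
L=\frac k6\tau^2+\Big(\frac{\ddot k}{240}+\frac{k^2+\rho^2}{180}\Big)\tau^4+O(\tau^6). \tag{A2}
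$$

Using $\partial_u=\frac12\partial_m+\partial_\tau$ and $\partial_v=\frac12\partial_m-\partial_\tau$, we find

$$
L_{uv}+L_uL_v=-\frac k3-\tau^2\Big(\frac{\ddot k}{120}+\frac{k^2+\rho^2}{15}+\frac{k^2}{9}\Big)+O(\tau^4). \tag{A3}
$$

Moreover $S-N=-K\tau/2+O(\tau^2)$. Integrating (3.4), and using again the symmetry under $u\leftrightarrow v$, gives

$$
\ell^\mu\ell^{\nu'}b_{1\,\mu\nu'}=-2k-\tau^2\Big(\frac{\ddot k}{12}+\frac{k^2+\rho^2}{6}\Big)+O(\tau^4). \tag{A4}
$$

Adding $(\alpha-1)$ times (A3) to (A4) yields (3.7).

## Appendix B

Let $g$ have constant sectional curvature $\kappa\ne0$, and let $\alpha=3$. Put $\zeta=\cos\sqrt{2\kappa\sigma}$, so that $\zeta=1$ on the light cone, and denote its covariant derivatives by indices. Then

$$
\zeta_{\mu\nu}=-\kappa\zeta g_{\mu\nu},\qquad \zeta^\mu\zeta_\mu=\kappa(1-\zeta^2),\qquad \zeta^\mu\zeta_{\mu\nu'}=-\kappa\zeta\zeta_{\nu'} . \tag{B1}
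$$

By uniqueness, the retarded tails are invariant under local isometries. The tail of $\mathcal G_0$ is thus a function $\phi(\zeta)$, regular at $\zeta=1$, which satisfies $(1-\zeta^2)\phi''-4\zeta\phi'=0$. It is therefore constant. The Ward identity in (2.1) then gives $d^\dagger V^{(3)}=0$ inside the cone, and the field equation gives $d^\dagger dV^{(3)}=0$.

By invariance,

$$
V^{(3)}_{\mu\nu'}=f(\zeta)\,\zeta_{\mu\nu'}+h(\zeta)\,\zeta_\mu\zeta_{\nu'},
$$

with $f$ and $h$ regular at $\zeta=1$. With $\omega=f'-h$, the two independent components of $d^\dagger dV^{(3)}=0$ are

$$
(1-\zeta^2)\omega'-3\zeta\omega=0,\qquad \zeta\omega'+3\omega=0 . \tag{B2}
$$

Together they give $\omega=0$. Thus $V^{(3)}_{\mu\nu'}=\nabla_\mu(f\zeta_{\nu'})$, and $d^\dagger V^{(3)}=0$ becomes

$$
(1-\zeta^2)f''-6\zeta f'-4f=0 . \tag{B3}
$$

The exponents of (B3) at $\zeta=1$ are $0$ and $-2$, so a regular solution is determined by $f(1)$. This value is proportional to the coincidence limit (2.7), which vanishes at $\alpha=3$. Hence $f\equiv0$ and $V^{(3)}\equiv0$.
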